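\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\renewcommand\d{\partial}
\renewcommand\a{\alpha}
\renewcommand\o{\omega}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\def\g{\gamma}
\def\G{\Gamma}
\def\de{\delta}
\def\th{\theta}
\def\l{\lambda}
\def\e{\varepsilon}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\diag}{{\rm diag}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}

\begin{document}

\title{Instability of WKB solutions at a third-harmonic resonance:\\ an elementary proof}
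\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Y.~Lu's theorem that a third harmonic, absent from the data, destabilizes WKB solutions of a coupled Klein-Gordon system. The proof uses Fourier multipliers, integration by parts in time and one Gronwall inequality. It needs neither pseudo-differential calculus nor bounds for symbolic flows. It covers the whole range of parameters, including values for which an additional resonance occurs, and it gives a longer existence time.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

We are concerned with highly oscillating solutions of symmetric hyperbolic systems
$$
\d_t U+\frac1\e A_0U+A_1\d_xU=\frac1{\sqrt\e}B(U,U),
$$
where $A_0$ is skew-symmetric, $B$ is bilinear and the wavelength $\e$ tends to zero. Such a system may have WKB approximate solutions of arbitrary precision which are nevertheless unstable.

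Lu \cite{L} found an example in which the instability comes from a harmonic created by the nonlinearity. This harmonic has size $O(t)$, and it amplifies perturbations by a factor $\exp(\G_1t^2/(2\sqrt\e))$, for an explicit $\G_1>0$. The amplification becomes visible at times of order $\e^{1/4}|\ln\e|^{1/2}$. Our purpose is to prove this result, with the same rate and the same thresholds, by elementary means.

\subsection{Klein-Gordon systems}

The unknown is $U=(u,v)\in\R^3\times\R^3$, a function of $t\ge0$ and $x\in\R$. The system of \cite{L} reads
\be\label{KG}
\left\{\begin{aligned}
&\d_tu_1+\d_xu_2=0,&&\d_tv_1+\th_0\d_xv_2=0,\\
&\d_tu_2+\d_xu_1+\frac{\a_0\o_0}\e u_3=\frac{(u_3+v_3)v_3}{\sqrt\e},\quad&&\d_tv_2+\th_0\d_xv_1+\frac{\o_0}\e v_3=\frac{v_2^2-u_2^2}{\sqrt\e},\\
&\d_tu_3-\frac{\a_0\o_0}\e u_2=0,&&\d_tv_3-\frac{\o_0}\e v_2=0.
\end{aligned}\right.
\ee
We assume $\o_0>0$, $0<\th_0<1$ and $2<\a_0<3$. This contains the range $5/2<\a_0<3$ of \cite{L}.

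The only result we take from the literature is the classical local theory for fixed $\e$. A datum in $H^1$ generates a unique maximal solution in $C^0_tH^1_x\cap C^1_tL^2_x$. This solution continues as long as it stays bounded in $L^\infty$, and any bounded solution with the same datum coincides with it.

\subsection{Structure of the paper}

Sections \ref{sec:back} and \ref{sec:comp} describe earlier work and compare it with our argument. The results are stated in Section \ref{sec:res}. The WKB solution is built in Section \ref{sec:wkb}, and its instability is proved in Section \ref{sec:proof}. Appendix \ref{app} checks the properties of the norms that we use.

\subsection{Background}\label{sec:back}

Joly, M\'etivier and Rauch \cite{JMR} introduced the transparency conditions under which large WKB solutions exist and are stable. Lu and Texier \cite{LT} gave a criterion for instability when strong transparency fails, and Pan \cite{P} relaxed their separation assumptions on the resonances. These two works rely on Texier's approximation of the flow of a pseudo-differential operator by the quantization of the flow of its symbol \cite{T}.

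The criterion of \cite{LT} is degenerate for \eqref{KG}. The proof in \cite{L}, the only earlier one that we know of, adapts the same method. After a normal form reduction and a localization in space and frequency, it bounds a non-autonomous symbolic flow in several regimes, according to the position of the eigenvalues \cite[Appendix B]{L}. It then constructs a para-differential solution operator with many correctors \cite[Appendix C]{L}. From that proof we keep the identification of the unstable resonance and the reduction by normal forms, a method which goes back to Shatah \cite{Sh}.

\subsection{Comparison with the earlier proof}\label{sec:comp}

\subsubsection{The rate of growth}

Each Klein-Gordon block is essentially one complex scalar equation. Near the unstable resonance the two unknowns $a$ and $b$ satisfy, roughly,
$$
\frac d{dt}\|a\|\le\frac{t\,\g_0|h|_{L^\infty}}{\sqrt\e}\|b\|,\qquad
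\frac d{dt}\|b\|\le\frac{t\,|h|_{L^\infty}}{\sqrt\e}\|a\|,
$$
where $th(x)$ approximates the amplitude of the third harmonic and $\g_0$ is a constant. Hence $\|a\|+\sqrt{\g_0}\|b\|$ grows at most at the rate $t\sqrt{\g_0}|h|_{L^\infty}/\sqrt\e$, and this is exactly $t\G_1/\sqrt\e$. This observation replaces both appendices mentioned above. It is pointed out in \cite{T} that a direct energy estimate gives the arithmetic mean of the two coupling coefficients, whereas the true rate is their geometric mean. Here a constant weight makes the two means agree.

We apply this estimate to the difference between the solution and an explicit growing wave packet, in the spirit of Grenier \cite{G}. The upper and lower bounds then follow together.

\subsubsection{Control of the sup norm}

The estimate is proved simultaneously in $L^2$ and in an algebra norm which controls $L^\infty$ and does not see oscillations. The latter is an atomic norm modeled on Feichtinger's modulation space $M^{2,1}$ \cite{F}. See \cite{BO} for such spaces in dispersive equations, and \cite{CDS} for the similar role of the Wiener algebra in geometric optics. No semiclassical Sobolev embedding is needed.

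\subsubsection{An additional resonance}

When $\th_0$ is close to $1$, the fundamental harmonic has a non-transparent resonance, the set $\cR_1$ below. It is missing from the list in \cite[Section 4.1.1]{L}. The corresponding coupling acts from $v$ to $u$ only, and costs a factor $\e^{-1/4}$. We absorb this factor with a frequency-dependent weight, a device familiar from the justification of the Schr\"odinger approximation \cite{DS}, and with one quadratic normal form. If $\cR_1$ is empty, both steps disappear.

\section{Description of the results}\label{sec:res}

\subsection{Notations}

We write $D=-i\d_x$ and
$$
\l(\xi)=\sqrt{\a_0^2\o_0^2+\xi^2},\qquad\mu(\xi)=\sqrt{\o_0^2+\th_0^2\xi^2}.
$$
As in \cite{L}, the pair $(\o,k)$ is chosen so that $\o=\mu(k)$ and $3\o=\l(3k)$, that is,
$$
k^2=\frac{(1-\a_0^2/9)\,\o_0^2}{1-\th_0^2},\qquad\o^2=k^2+\frac{\a_0^2\o_0^2}9.
$$
In particular $0<|k|<\o$. The phase and the polarization vectors are
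$$
\th=\frac{kx-\o t}\e,\qquad\vec e_1=\Big(\frac{\th_0k}\o,1,\frac{i\o_0}\o\Big),\qquad\vec e_3=\Big(\frac k\o,1,\frac{i\a_0\o_0}{3\o}\Big).
$$

An \emph{oscillating family} is a sum $\sum_{|p|\le p_0}w_p(\e,t,x)e^{ip\th}$ whose coefficients are bounded in $C^2([0,\tilde T];H^3)$ as $\e\to0$. Here $p_0$ and $\tilde T>0$ do not depend on $\e$.

\begin{defi}\label{def:wkb}
A WKB solution of precision $K_a>0$ is a real function $U^a=(u^a,v^a)$ which solves \eqref{KG} with an extra term $\e^{K_a}r$ on the right-hand side, and has the form
\be\label{Ua}
u^a=\big(g\,\vec e_3e^{3i\th}+{\rm c.c.}\big)+\sqrt\e\,u_r,\qquad
v^a=\big(f\,\vec e_1e^{i\th}+{\rm c.c.}\big)+\sqrt\e\,v_r.
\ee
Here $u_r,v_r,r$ are oscillating families, $f,g\in C^2([0,\tilde T];H^3)$ are independent of $\e$, and
$$
g(0,\cdot)=0,\qquad h:=\d_tg(0,\cdot)\not\equiv0.
$$
\end{defi}

The truncated expansions of \cite[Section 3]{L} are of this type. The normalization of $g$ in \eqref{Ua} is the one in which the growth rate is computed there.

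For $p\in\{1,3\}$ we define
$$
\Phi_p(\xi)=\l(\xi+pk)-\mu(\xi)-p\o,\qquad\cR_p=\{\xi\in\R:\Phi_p(\xi)=0\}.
$$
Since $\Phi_p\to+\infty$ as $|\xi|\to\infty$, these sets are compact. The equation $\Phi_3(\xi)=0$ is equivalent to
$$
(1-\th_0^2)\xi^2+6k\xi-\o_0^2-6\o\mu(\xi)=0.
$$
Divided by $|\xi|$, the left-hand side increases with $|\xi|$ from $-\infty$ to $+\infty$ on each half-line. So $\cR_3$ consists of two points, called $\xi_2,\xi_3$ in \cite{L}.

The set $\cR_1$ is empty for small $\th_0$, because
$$
\Phi_1\ge\a_0\o_0\sqrt{1-\th_0^2}-\o_0-\o-\th_0|k|\longrightarrow(\a_0-2)\o_0\quad\text{as }\th_0\to0.
$$
It is not empty for $\th_0$ near $1$, because $\Phi_1(-k)=\a_0\o_0-2\o\to-\infty$ as $\th_0\to1$. We set
$$
\sigma=0\ \text{ if }\cR_1=\emptyset,\qquad\sigma=1/4\ \text{ otherwise.}
$$

Finally, choose $\xi_0\in\cR_3$ and $x_0\in\R$ such that
$$
\g(\xi):=\frac{\a_0\o_0^2}{6\o\mu(\xi)},\qquad\g_0:=\g(\xi_0)=\max_{\cR_3}\g,\qquad|h(x_0)|=|h|_{L^\infty}.
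$$
The growth rate of \cite{L} and the observation times are
$$
\G_1=\sqrt{\g_0}\,|h|_{L^\infty},\qquad t_\e(T)=T\e^{1/4}|\ln\e|^{1/2}.
$$

\subsection{Statement of the results}

\begin{prop}\label{prop:wkb}
For every $K_a>0$ there is $s$ such that, for every nonzero $f_0\in H^s$, there is a WKB solution of precision $K_a$ with $f(0,\cdot)=f_0$ and
\be\label{h}
h=-\frac i{2\o}\Big(\frac23+\frac{9\o_0^2}{5\a_0\o^2}\Big)f_0^3.
\ee
\end{prop}

Given any WKB solution, fix a real $\Psi\in C_c^\infty(\R)$, equal to $1$ near $x_0$, such that $h$ does not vanish on $\supp\Psi$. Our perturbation is
\be\label{phi}
\phi^\e=\Big(0,\,0,\,0,\,-\th_0\e\d_xy^\e,\ \Psi\cos\frac{\xi_0x}\e,\ \o_0y^\e\Big),\qquad
y^\e=-\frac{\Psi}{\mu(\xi_0)}\sin\frac{\xi_0x}\e.
\ee
It is real, smooth, and bounded in $L^1\cap L^\infty$ uniformly in $\e$.

\begin{theo}\label{main}
Let $U^a$ be a WKB solution of precision $K_a$, and let $1/4<K<K_a+1/4$. Let $U$ be the solution of \eqref{KG} with $U(0)=U^a(0)+\e^K\phi^\e$.
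\begin{itemize}
\item[\rm(i)] Suppose $K>3/4$, and let $T_0^*=\sqrt{2(K-3/4)/\G_1}$. For small $\e$, the solution exists and is unique in $C^0([0,t_\e(T_0^*)];H^1)$. For every $\kappa_0>3/4$ and all $T_0<T_0^*$ close enough to $T_0^*$,
$$
\lim_{\e\to0}\e^{-\kappa_0}\big|(U-U^a)(t_\e(T_0))\big|_{L^2}=\infty.
$$
\item[\rm(ii)] Let $T_1^*=\sqrt{2(K-1/4)/\G_1}$. For every $\kappa_1>1/4$ and all $T_1<T_1^*$ close enough to $T_1^*$, if $U\in L^\infty([0,t_\e(T_1)]\times\R)$ for each small $\e$, then
$$
\lim_{\e\to0}\ \e^{-\kappa_1}\sup_{0\le t\le t_\e(T_1)}\big|(U-U^a)(t)\big|_{L^2\cap L^\infty}=\infty.
$$
\item[\rm(iii)] If $T>0$ and $\G_1T^2/2<K-1/4-\sigma$, then $U\in C^0([0,t_\e(T)];H^1)$ for small $\e$.
\end{itemize}
\end{theo}

We add two remarks.
\begin{itemize}
\item Items (i) and (ii) are Theorem 2.3 of \cite{L}, where $d=1$, with limits in place of suprema over $\e$. No value of $(\th_0,\a_0)$ is excluded.
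\item Item (iii) improves on the existence time $T_0^*$. When $\cR_1=\emptyset$ it gives existence for every $T<T_1^*$, which is stated as an open problem in \cite{L}. When $\cR_1\ne\emptyset$ we do not settle that problem, and (ii) remains conditional, as it is in \cite{L}.
\end{itemize}

\section{Proof of Proposition \ref{prop:wkb}}\label{sec:wkb}

The construction is the standard one \cite{JMR,L}, shortened by the use of potentials. We look for $U^a$ in the form
$$
u^a=(-\e\d_xy_1,\ \e\d_ty_1,\ \a_0\o_0y_1),\qquad v^a=(-\th_0\e\d_xy_2,\ \e\d_ty_2,\ \o_0y_2).
$$
The four linear equations in \eqref{KG} then hold identically. The other two, multiplied by $\e$, become
\be\label{pot}
\begin{aligned}
\big(\e^2\d_t^2-\e^2\d_x^2+\a_0^2\o_0^2\big)y_1&=\sqrt\e\,\o_0^2(\a_0y_1+y_2)y_2,\\
\big(\e^2\d_t^2-\th_0^2\e^2\d_x^2+\o_0^2\big)y_2&=\sqrt\e\,\big((\e\d_ty_2)^2-(\e\d_ty_1)^2\big).
\end{aligned}
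\ee
Insert $(y_1,y_2)=\sum_n\e^{n/2}Y_n(t,x,\th)$, where $Y_n$ is a real trigonometric polynomial in $\th$ containing only harmonics $p\equiv n+1\pmod 2$, and $Y_n=0$ for $n<0$. The terms of order $\e^{n/2}$ give
\be\tag{$E_n$}
\cL_0Y_n+\cL_1Y_{n-2}+\cL_2Y_{n-4}=Q_{n-1},
\ee
where
\begin{gather*}
\cL_0=\o_0^2\,\diag\big(\a_0^2(1+\d_\th^2/9),\,1+\d_\th^2\big),\qquad
\cL_2=\diag(\d_t^2-\d_x^2,\,\d_t^2-\th_0^2\d_x^2),\\
\cL_1=-2\d_\th\,\diag(\o\d_t+k\d_x,\,\o\d_t+\th_0^2k\d_x).
\end{gather*}
The source $Q_n$ is a sum of bilinear terms in $(Y_i,\d_\th Y_i)$ and $(Y_j,\d_\th Y_j)$ with $i+j=n$, and of terms involving only $Y_0,\dots,Y_{n-2}$ and their derivatives. Its harmonics satisfy $p\equiv n\pmod2$, so the parity condition is consistent.

Let $\Pi$ be the projector onto $\ker\cL_0$. It keeps the harmonics $\pm3$ of the first component and $\pm1$ of the second. The equation $(1-\Pi)(E_n)$ determines $(1-\Pi)Y_n$ from the previous terms. For odd $n$, parity gives $\Pi Y_n=0$ and makes $\Pi(E_n)$ trivial. For even $n$, substitute the expression of $Y_{n+1}$ into $\Pi(E_{n+2})$. We obtain two transport equations for the amplitudes of $\Pi Y_n$, whose sources contain no $(t,x)$-derivative of these amplitudes. The sources are cubic if $n=0$ and affine if $n\ge2$.

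Write
$$
Y_0=\Big(\frac{ig}{3\o}e^{3i\th},\ \frac{if}\o e^{i\th}\Big)+{\rm c.c.},
$$
and take $(f,g)=(f_0,0)$ and $\Pi Y_n=0$ for $n\ge2$ at $t=0$. The system for $(f,g)$ has an $H^s$ solution on some interval $[0,\tilde T]$, and the later, linear, systems are solvable on the same interval. Each step costs finitely many derivatives. If we truncate at an index $n_0\ge2K_a+1$, the error in \eqref{pot} is $O(\e^{K_a+1})$. For $s$ large this gives \eqref{Ua}, with the required residual and regularity.

It remains to compute $h$. At $t=0$, by $(E_1)$, the profile $Y_1$ has only the harmonics $0,\pm2$, and its coefficient of $e^{2i\th}$ is
$$
(c_1,c_2)=-f_0^2\Big(\frac9{5\a_0^2\o^2},\ \frac1{3\o_0^2}\Big).
$$
The third harmonic of the first component of $(E_2)$ then reads $2h=\o_0^2(\a_0c_1+2c_2)\,if_0/\o$. This is \eqref{h}. \qed

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Throughout this section,
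$$
\dot U=(\dot u,\dot v)=U-U^a,\qquad G(t)=\exp\Big(\frac{\G_1t^2}{2\sqrt\e}\Big),\qquad\text{so that}\quad G(t_\e(T))=\e^{-\G_1T^2/2}.
$$

\subsection{Preparation}

\subsubsection{Norms and the main estimate}

For $0\le\eta\le1$ and $w\in H^1(\R;\C)$, let
$$
\|w\|=\inf\Big\{\sum_j\big(|w_j|_{L^2}+\eta|\d_xw_j|_{L^2}\big)\ :\ w=\sum_je^{ix\zeta_j}w_j\Big\},
$$
where the sums are finite, $\zeta_j\in\R$ and $w_j\in H^1$. For $\eta=0$ this is the $L^2$ norm. We also set
$$
\|w\|_*=|w|_{L^\infty}\ \text{ if }\eta=0,\qquad\|w\|_*=\|w\|\ \text{ if }\eta>0.
$$
The norm of a vector is the sum of the norms of its components. The next lemma is proved in Appendix \ref{app}.

\begin{lem}\label{lem:norm}
{\rm(a)} We have $|w|_{L^2}\le\|w\|\le2|w|_{H^1}$. Both $\|\cdot\|$ and $\|\cdot\|_*$ are invariant under conjugation, translations and multiplication by $e^{ix\zeta}$.

{\rm(b)} $\|m(\e D)w\|\le|m|_{L^\infty}\|w\|$ and $\|\varphi w\|\le(|\varphi|_{L^\infty}+\eta|\d_x\varphi|_{L^\infty})\|w\|$.

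{\rm(c)} $|w|_{L^\infty}\le C_\eta\|w\|_*$ and $\|w\tilde w\|\le C_\eta\|w\|_*\|\tilde w\|$.

{\rm(d)} If $m$ is Lipschitz, possibly unbounded, and $\xi\in\R$, then
\begin{align*}
\|[m(\e D),\varphi]w\|&\le C\e|m'|_{L^\infty}|\varphi|_{H^3}\|w\|,\\
\|(m(\e D)-m(\xi))(\varphi e^{ix\xi/\e})\|&\le C\e|m'|_{L^\infty}|\varphi|_{H^2}.
\end{align*}
\end{lem}

The whole theorem will follow from one a priori estimate.

\begin{prop}\label{prop:key}
Let $T>0$ and $\kappa>1/4$. There are $\de\in(0,1)$ and $c,C,\e_0>0$ with the following property. Let $\eta\in\{0,\de\}$, $\e<\e_0$ and $t_*\le t_\e(T)$. If $U\in C^0([0,t_*];H^1)$ and
\be\label{boot}
\|\dot U(t)\|_*\le\e^\kappa\quad\text{on }[0,t_*],
\ee
then on $[0,t_*]$
\be\label{key}
c|\ln\e|^{-1/2}\e^KG(t)\le|\dot U(t)|_{L^2}\le\|\dot U(t)\|\le C|\ln\e|^3\e^{K-\sigma}G(t).
\ee
\end{prop}

Until the end of Section \ref{sec:bounds} we work under the hypotheses of this proposition, with $\e$ small. Constants $C$ do not depend on $\e,t,t_*$, and constants $C_0$ do not depend on $\de$ either. We write $w=O(X)$ for $\|w(t)\|\le CX(t)$. By Lemma \ref{lem:norm}(a,b), oscillating families are $O(1)$, and multiplication by them is bounded for $\|\cdot\|$.

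For $\ell\in\{\pm\l,\pm\mu\}$ put $\cD_\ell=\d_t+i\e^{-1}\ell(\e D)$. If $w\in C^0_tH^1_x\cap C^1_tL^2_x$ and $\cD_\ell w\in C^0_tH^1_x$, Duhamel's formula and Lemma \ref{lem:norm}(b) give
\be\label{duh}
\|w(t)\|\le\|w(0)\|+\int_0^t\|\cD_\ell w(t')\|\,dt'.
\ee

\subsubsection{Projections}

Define
\begin{align*}
a&=\dot u_2-i\l(\e D)^{-1}(\e\d_x\dot u_1+\a_0\o_0\dot u_3),&z_u&=\l(\e D)^{-1}(\a_0\o_0\dot u_1+\e\d_x\dot u_3),\\
b&=\dot v_2-i\mu(\e D)^{-1}(\th_0\e\d_x\dot v_1+\o_0\dot v_3),&z_v&=\mu(\e D)^{-1}(\o_0\dot v_1+\th_0\e\d_x\dot v_3).
\end{align*}
Conversely,
$$
\dot u_1=\l(\e D)^{-1}(\e\d_x\im a+\a_0\o_0z_u),\quad\dot u_2=\re a,\quad\dot u_3=-\l(\e D)^{-1}(\a_0\o_0\im a+\e\d_xz_u),
$$
and similarly for $\dot v$. All the multipliers in these formulas are bounded. By \eqref{phi}, at $t=0$ we have $a=z_u=z_v=0$ and $b=\e^K\big(\Psi\cos(\xi_0x/\e)-i\mu(\e D)y^\e\big)$. Since $\mu$ is even, Lemma \ref{lem:norm}(d) gives
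\be\label{data}
a(0)=0,\qquad b(0)=\e^K\Psi e^{ix\xi_0/\e}+O(\e^{K+1}).
\ee

The modes $z=(z_u,z_v)$ are driven only by the residual. Indeed \eqref{KG} yields
$$
z_u(t)=-\e^{K_a}\l(\e D)^{-1}\int_0^t(\a_0\o_0r_1+\e\d_xr_3)\,dt',
$$
and a similar formula for $z_v$. The field $\o\d_x+k\d_t$ annihilates $\th$, so that $\o\d_xr=-k\d_tr+O(1)$ and $\d_x\int_0^tr\,dt'=O(1)$. Hence $z=O(\e^{K_a}t)$ and $\e\d_xz=O(\e^{K_a+1})$. It follows that
\be\label{recon}
\|\dot U\|\le C(\|a\|+\|b\|+\e^{K_a}t)
\ee
and
\be\label{comp}
\begin{aligned}
\dot u_2&=\tfrac12(a+\bar a),&\qquad\dot u_3&=\tfrac i2\a_0\o_0\,\l(\e D)^{-1}(a-\bar a)+O(\e^{K_a+1}),\\
\dot v_2&=\tfrac12(b+\bar b),&\dot v_3&=\tfrac i2\o_0\,\mu(\e D)^{-1}(b-\bar b)+O(\e^{K_a+1}).
\end{aligned}
\ee

Subtracting the equations for $U^a$ from \eqref{KG}, we find
\be\label{ab}
\begin{aligned}
\cD_\l a&=\e^{-1/2}\big(v_3^a\dot u_3+(u_3^a+2v_3^a)\dot v_3\big)+\e^{-1/2}(\dot u_3+\dot v_3)\dot v_3+O(\e^{K_a}),\\
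\cD_\mu b&=\e^{-1/2}\big(2v_2^a\dot v_2-2u_2^a\dot u_2\big)+\e^{-1/2}(\dot v_2^2-\dot u_2^2)+O(\e^{K_a}).
\end{aligned}
\ee
Let $E_0=\|a\|+\|b\|+\e^{K_a}$. By \eqref{boot} and Lemma \ref{lem:norm}(c), we have the rough bound
\be\label{rough}
\cD_\l a,\ \cD_{-\l}\bar a,\ \cD_\mu b,\ \cD_{-\mu}\bar b=O(\e^{-1/2}E_0).
\ee

\subsubsection{Resonances}

Insert \eqref{Ua} and \eqref{comp} into the linear terms of \eqref{ab}. Up to $O(E_0)$, they become finite sums of terms
\be\label{term}
\e^{-1/2}\varphi\,e^{ip\th}m(\e D)w,\qquad\varphi\in\{f,\bar f,g,\bar g\},\quad m\in L^\infty,\quad w\in\{a,\bar a,b,\bar b\}.
\ee
To such a term we attach a triple $(\ell,\ell',p)$. Here $\ell=\l$ in the first equation and $\ell=\mu$ in the second, and $\ell'=\l,-\l,\mu,-\mu$ for $w=a,\bar a,b,\bar b$ respectively. Its \emph{phase} is
$$
\Phi(\xi)=\ell(\xi+pk)-\ell'(\xi)-p\o.
$$
By \eqref{ab}, the pair $(\ell,|\ell'|)$ is $(\l,\l)$, $(\l,\mu)$ or $(\mu,\mu)$ when $|p|=1$, and it is $(\l,\mu)$ or $(\mu,\l)$ when $|p|=3$.

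\begin{lem}\label{lem:res}
{\rm(a)} These phases are bounded away from zero, except possibly for the triples $(\l,\mu,1)$, $(\l,\mu,3)$ and $(\mu,\l,-3)$. For these, the phases are $\Phi_1$, $\Phi_3$ and $-\Phi_3(\cdot-3k)$.

{\rm(b)} $\cR_1\cap\cR_3=\emptyset$ and $(\cR_1+k)\cap(\cR_3+3k)=\emptyset$.

{\rm(c)} If $\xi,\xi'\in\cR_1+k$ and $j,j'\in\{\pm1\}$, then $\mu(j\xi+j'\xi')\ne j\l(\xi)+j'\l(\xi')$.
\end{lem}

\begin{proof}
(a) The functions $\l\ge\mu$ are $1$-Lipschitz. Thus $|\Phi|\ge\o-|k|>0$ in three cases: if $\ell'=\ell$; if $(\ell,\ell')=(\l,\mu)$ and $p<0$; if $(\ell,\ell')=(\mu,\l)$ and $p>0$. Among the triples with $\ell'>0$, this leaves only the three exceptions.

If $\ell'<0$, put $M=\ell(0)+|\ell'(0)|$. Then $M\ge2\o_0$ for $|p|=1$ and $M=(\a_0+1)\o_0$ for $|p|=3$, so $M>|p|\o_0$ in both cases. The triangle inequality in $\R^2$ gives
$$
\ell(\xi+pk)+|\ell'(\xi)|\ge\sqrt{M^2+\th_0^2p^2k^2}>\sqrt{p^2\o_0^2+\th_0^2p^2k^2}=|p|\o.
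$$

(b) A point $\xi$ of the first intersection would satisfy $\l(\xi+3k)-\l(\xi+k)=2\o$, and a point of the second $\mu(\xi-k)-\mu(\xi-3k)=2\o$. Both are impossible, since $|k|<\o$.

(c) If $j=j'$, use $\mu(\xi+\xi')<\l(\xi)+\l(\xi')$. If $j\ne j'$, use
$$
|\l(\xi)-\l(\xi')|=|\mu(\xi-k)-\mu(\xi'-k)|\le\th_0|\xi-\xi'|<\mu(\xi-\xi').\qedhere
$$
\end{proof}

We choose cut-offs $\psi_1,\psi_3,\chi\in C_c^\infty(\R;[0,1])$ as follows. The function $\psi_p$ equals $1$ near $\cR_p$ and is supported within distance $\de$ of $\cR_p$. The function $\chi$ equals $1$ within distance $\de$ of $\cR_1+k$ and is supported within distance $2\de$ of that set. If $\cR_1=\emptyset$, then $\psi_1=\chi=0$. For small $\de$, by compactness, the conclusion of Lemma \ref{lem:res}(c) holds for all $\xi,\xi'\in\supp\chi$, and
\be\label{cut}
\psi_1(\xi_0)=0,\qquad\chi(\cdot+k)\psi_1=\psi_1,\qquad\chi(\cdot+3k)\psi_3=0,\qquad\g\psi_3\le\g_0+C_0\de.
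\ee

\subsubsection{Normal form reduction}

By \eqref{Ua} and \eqref{comp}, the three exceptional terms in Lemma \ref{lem:res}(a) are $-\e^{-1/2}$ times
$$
fe^{i\th}\frac{\o_0^2}{\o}\mu(\e D)^{-1}b,\qquad ge^{3i\th}\g(\e D)b,\qquad\bar ge^{-3i\th}a.
$$
Their resonant parts are given by the operators
$$
\cB_1=fe^{i\th}\Big(\frac{\o_0^2\psi_1}{\o\mu}\Big)(\e D),\qquad
\cB_3=ge^{3i\th}(\g\psi_3)(\e D),\qquad
\cB_3'=\bar ge^{-3i\th}\psi_3(\e D-3k).
$$
We show that everything else in \eqref{ab} can be reduced to the size
$$
E=E_0+\e^{\kappa-1/2}\big(\|(1-\chi)(\e D)a\|+\|b\|\big).
$$

\begin{lem}\label{lem:nf}
There are $\tilde a,\tilde b\in C^0_tH^1_x\cap C^1_tL^2_x$ such that
\be\label{close}
\|\tilde a-a\|+\|\tilde b-b\|\le C\sqrt\e\,(\|a\|+\|b\|)
\ee
and
\be\label{red}
\cD_\l\tilde a+\e^{-1/2}(\cB_1+\cB_3)\tilde b=O(E),\qquad
\cD_\mu\tilde b+\e^{-1/2}\cB_3'\tilde a=O(E).
\ee
\end{lem}

\begin{proof}
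\emph{Linear terms.} Set aside $-\e^{-1/2}(\cB_1+\cB_3)b$ and $-\e^{-1/2}\cB_3'a$. By Lemma \ref{lem:res}(a), each remaining term \eqref{term} has a phase bounded away from zero on the support of $m$. Thus $n=m/(i\Phi)$, extended by zero, is bounded. With $w_n=n(\e D)w$, we compute
\begin{align*}
\cD_\ell\big(\sqrt\e\,\varphi e^{ip\th}w_n\big)={}&\e^{-1/2}\varphi e^{ip\th}m(\e D)w\\
&+\sqrt\e\,e^{ip\th}\Big((\d_t\varphi)w_n+\frac i\e[\ell(\e D+pk),\varphi]w_n+\varphi\,n(\e D)\cD_{\ell'}w\Big).
\end{align*}
The second line is $O(E_0)$ by Lemma \ref{lem:norm}(d) and \eqref{rough}. So the term is removed by subtracting $\sqrt\e\,\varphi e^{ip\th}w_n$ from $a$ if $\ell=\l$, and from $b$ if $\ell=\mu$.

\emph{Quadratic terms.} Put $a_+=\chi(\e D)a$ and $a_-=\overline{a_+}$. These functions are obtained from $\dot u$ by multipliers with symbols in $C_c^\infty$, that is, by convolution with kernels bounded in $L^1$. Hence $\|a_\pm\|_*\le C\e^\kappa$. We have
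$$
\dot u_2^2=(\re a_+)^2+(\dot u_2+\re a_+)\,\re\big((1-\chi)(\e D)a\big).
$$
By \eqref{boot}, \eqref{comp} and Lemma \ref{lem:norm}(c), all the quadratic terms in \eqref{ab} are therefore $O(E)$, except for
$$
-\e^{-1/2}(\re a_+)^2=-\tfrac14\e^{-1/2}\sum_{j,j'=\pm}a_ja_{j'}.
$$
Fix $j,j'$. Since Lemma \ref{lem:res}(c) holds on $\supp\chi$, there is $n\in C_c^\infty(\R^2)$ such that
$$
i\big(\mu(\xi+\xi')-j\l(\xi)-j'\l(\xi')\big)\,n(\xi,\xi')=1\quad\text{on }(j\,\supp\chi)\times(j'\supp\chi).
$$
Write $n(\xi,\xi')=\iint e^{-i(y\xi+y'\xi')}\mathcal K(y,y')\,dy\,dy'$, with $\mathcal K$ in the Schwartz class. The bilinear multiplier with symbol $n(\e\,\cdot,\e\,\cdot)$ is
$$
\cT(w,\tilde w)(x)=\iint\mathcal K(y,y')\,w(x-\e y)\,\tilde w(x-\e y')\,dy\,dy'.
$$
By Lemma \ref{lem:norm}(a,c), its norm is at most $C\min(\|w\|_*\|\tilde w\|,\|w\|\|\tilde w\|_*)$. The choice of $n$ gives
$$
\cD_\mu\big(\sqrt\e\,\cT(a_j,a_{j'})\big)=\e^{-1/2}a_ja_{j'}+\sqrt\e\,\cT(\cD_{j\l}a_j,a_{j'})+\sqrt\e\,\cT(a_j,\cD_{j'\l}a_{j'}),
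$$
and the last two terms are $O(E_0)$ by \eqref{rough}. So the exceptional quadratic term is removed by adding $\frac14\sqrt\e\sum_{j,j'}\cT(a_j,a_{j'})$ to $b$, each summand with its own symbol $n$.

Let $\tilde a,\tilde b$ be the results of all these corrections. They satisfy \eqref{close}. By \eqref{close}, replacing $a,b$ with $\tilde a,\tilde b$ in the terms that we set aside costs $O(E_0)$. This proves \eqref{red}.
\end{proof}

\subsection{A growing wave packet}

Let $\tau(t,x)=\sqrt{\g_0}\,|h(x)|\,t^2/(2\sqrt\e)$, so that $0\le\tau\le\ln G(t)\le C|\ln\e|$. The amplitudes
$$
A=-\sqrt{\g_0}\,\frac h{|h|}\Psi\sinh\tau,\qquad B=\Psi\cosh\tau
$$
solve
\be\label{ode}
\d_tA+\e^{-1/2}\g_0\,th\,B=0,\qquad\d_tB+\e^{-1/2}\,t\bar h\,A=0.
\ee
Since $h\in H^3$ does not vanish on $\supp\Psi$, we have $|A|_{H^2}+|B|_{H^2}\le C|\ln\e|^2G$. Define
$$
\th'=\frac{\xi_0x-\mu(\xi_0)t}\e,\qquad a^\flat=\e^KAe^{i(\th'+3\th)},\qquad b^\flat=\e^KBe^{i\th'},\qquad P=|\ln\e|^3\e^KG.
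$$
Then $a^\flat,b^\flat=O(P)$, and we claim that
\be\label{packet}
\cD_\l a^\flat+\e^{-1/2}(\cB_1+\cB_3)b^\flat=O(P),\qquad
\cD_\mu b^\flat+\e^{-1/2}\cB_3'a^\flat=O(P).
\ee
By Lemma \ref{lem:norm}(d), up to $O(P)$ each multiplier in \eqref{packet} may be replaced with its value at the carrier frequency, which is $\xi_0+3k$ for $a^\flat$ and $\xi_0$ for $b^\flat$. The terms of order $1/\e$ then cancel because $\Phi_3(\xi_0)=0$. Moreover $\psi_1(\xi_0)=0$ and $\psi_3(\xi_0)=1$. Finally $|g-th|_{H^3}\le Ct^2\le C\sqrt\e|\ln\e|$, so replacing $g$ with $th$ also costs $O(P)$. What remains vanishes by \eqref{ode}.

On the interval $|x-x_0|\le|\ln\e|^{-1}$ we have $\Psi=1$ and $\tau\ge\ln G-C$, since $h$ is Lipschitz. Therefore
\be\label{low}
|b^\flat(t)|_{L^2}\ge c|\ln\e|^{-1/2}\e^KG(t).
\ee

\subsection{Upper and lower bounds}\label{sec:bounds}

We now prove Proposition \ref{prop:key}. Introduce the weight $\varpi=1-\chi+\e^{1/4}\chi$, which satisfies $\max(\e^\sigma,1-\chi)\le\varpi\le1$. Set
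$$
a_1=\tilde a-a^\flat,\qquad b_1=\tilde b-b^\flat,\qquad N=\|\varpi(\e D)a_1\|+\sqrt{\g_0}\,\|b_1\|.
$$
By \eqref{red} and \eqref{packet},
\be\label{err}
\cD_\l a_1+\e^{-1/2}(\cB_1+\cB_3)b_1=O(E+P),\qquad\cD_\mu b_1+\e^{-1/2}\cB_3'a_1=O(E+P).
\ee
By \eqref{data} and \eqref{close}, $N(0)\le C\e^{K+1/2}$.

\emph{The remainders.} From \eqref{close} and the lower bounds on $\varpi$ we get
\be\label{abN}
\|a\|+\|b\|\le C(\e^{-\sigma}N+P),\qquad\|(1-\chi)(\e D)a\|+\|b\|\le C(N+P).
\ee
Fix $\nu$ with $0<2\nu<\min(1/4,\ \kappa-1/4,\ K_a+1/4-K)$. Then
\be\label{EN}
E+P\le C\e^{-1/4}N+C(1+\e^{\kappa-1/2})P+\e^{K_a}\le C\e^{-1/4}\big(N+\e^{K+2\nu}G\big).
\ee

\emph{The first harmonic.} We have $\varpi(\e D)e^{i\th}=e^{i\th}\varpi(\e D+k)$, and $\varpi(\cdot+k)\psi_1=\e^{1/4}\psi_1$ by \eqref{cut}. Commuting $\varpi(\e D+k)$ with $f$ by Lemma \ref{lem:norm}(d), we obtain
\be\label{first}
\e^{-1/2}\|\varpi(\e D)\cB_1b_1\|\le C\e^{-1/4}N.
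\ee

\emph{The third harmonic.} For small $\e$ we have $t\le\de$. Since also $\eta\le\de$ and $g(0)=0$,
$$
|g(t)|_{L^\infty}+\eta|\d_xg(t)|_{L^\infty}\le t\,(|h|_{L^\infty}+C_0\de).
$$
By \eqref{cut}, $\cB_3'=\cB_3'\varpi(\e D)$. Hence Lemma \ref{lem:norm}(b) gives
\be\label{third}
\begin{aligned}
\|\varpi(\e D)\cB_3b_1\|+\sqrt{\g_0}\,\|\cB_3'a_1\|
&\le t\,(|h|_{L^\infty}+C_0\de)\big((\g_0+C_0\de)\|b_1\|+\sqrt{\g_0}\,\|\varpi(\e D)a_1\|\big)\\
&\le t\,(\G_1+C_0\de)N.
\end{aligned}
\ee
We now fix $\de$ so small that $C_0\de T^2\le\nu$, with this last constant $C_0$.

\emph{Conclusion.} Apply \eqref{duh} to $\varpi(\e D)a_1$ and $b_1$, and use \eqref{err} and \eqref{EN}--\eqref{third}:
$$
N(t)\le C\e^{K+1/2}+\int_0^t\Big(\frac{(\G_1+C_0\de)\,t'}{\sqrt\e}+\frac C{\e^{1/4}}\Big)N(t')\,dt'+C\e^{K+2\nu-1/4}\int_0^tG(t')\,dt'.
$$
For $0\le t'\le t\le t_\e(T)$, the integrating factor between $t'$ and $t$ is at most
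$$
\frac{G(t)}{G(t')}\,\e^{-\nu/2}\,e^{C|\ln\e|^{1/2}}.
$$
Gronwall's lemma therefore yields, for small $\e$,
$$
N(t)\le C|\ln\e|^{1/2}e^{C|\ln\e|^{1/2}}\e^{K+3\nu/2}G(t)\le\e^{K+\nu}G(t).
$$
The upper bound in \eqref{key} follows from \eqref{recon} and \eqref{abN}, since $\e^{K_a}t\le\e^K$. Moreover, by \eqref{close} and \eqref{abN},
$$
|b-b^\flat|_{L^2}\le CN+C\sqrt\e\,(\e^{-\sigma}N+P)\le C\e^{K+\nu}G.
$$
Together with \eqref{low} and $|b|_{L^2}\le C|\dot U|_{L^2}$, this gives the lower bound. \qed

\subsection{Existence and the deviation estimates}

\emph{Proof of} (iii). Choose $\kappa$ with $1/4<\kappa<K-\sigma-\G_1T^2/2$, and use Proposition \ref{prop:key} with $\eta=\de$, so that $\|\cdot\|_*=\|\cdot\|$. The function $t\mapsto\|\dot U(t)\|$ is continuous, and $\|\dot U(0)\|\le C\e^K<\e^\kappa$. As long as $t\le t_\e(T)$ and \eqref{boot} holds, \eqref{key} gives
$$
\|\dot U(t)\|\le C|\ln\e|^3\e^{K-\sigma-\G_1T^2/2}\le\tfrac12\e^\kappa,
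$$
and $U$ is bounded in $L^\infty$ by Lemma \ref{lem:norm}(c). By continuation, $U$ exists and satisfies \eqref{boot} on the whole of $[0,t_\e(T)]$.

\medskip

\emph{Proof of} (i). Since $K-\G_1(T_0^*)^2/2=3/4>1/4+\sigma$, the preceding argument applies with $T=T_0^*$. Thus $U$ exists and \eqref{key} holds on $[0,t_\e(T_0^*)]$. For $T_0<T_0^*$ we get
$$
|\dot U(t_\e(T_0))|_{L^2}\ge c|\ln\e|^{-1/2}\e^{K-\G_1T_0^2/2}.
$$
The exponent $K-\G_1T_0^2/2$ is smaller than $\kappa_0$ when $T_0$ is close to $T_0^*$.

\medskip

\emph{Proof of} (ii). Take $T_1$ so close to $T_1^*$ that $K-\G_1T_1^2/2<\kappa_1$, and choose $\kappa\in(1/4,\kappa_1)$. Being bounded, $U$ belongs to $C^0([0,t_\e(T_1)];H^1)$. For each small $\e$, either $\|\dot U(t)\|_*>\e^\kappa$ at some time, for the sup norm $\|\cdot\|_*$ given by $\eta=0$, or Proposition \ref{prop:key} applies with $\eta=0$ on the whole interval. In both cases
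$$
\sup_{0\le t\le t_\e(T_1)}|\dot U(t)|_{L^2\cap L^\infty}\ge c\min\Big(\e^\kappa,\ |\ln\e|^{-1/2}\e^{K-\G_1T_1^2/2}\Big).
$$
The right-hand side, multiplied by $\e^{-\kappa_1}$, tends to infinity. This completes the proof of Theorem \ref{main}. \qed

\appendix

\section{Proof of Lemma \ref{lem:norm}}\label{app}

Part (a) is immediate from the definition. Let $q(w)=|w|_{L^2}+\eta|\d_xw|_{L^2}$. The two inequalities in (b) hold for $q$, by Plancherel's theorem and the Leibniz rule. They pass to $\|\cdot\|$ term by term, because
$$
m(\e D)(e^{ix\zeta}w)=e^{ix\zeta}m(\e D+\e\zeta)w.
$$

Part (c) is trivial for $\eta=0$. For $\eta>0$, the inequality $|w|_{L^\infty}^2\le|w|_{L^2}|\d_xw|_{L^2}$ gives $|w|_{L^\infty}\le\eta^{-1/2}q(w)$, and then $q(w\tilde w)\le2\eta^{-1/2}q(w)q(\tilde w)$. We conclude by summing over decompositions of $w$ and $\tilde w$.

For (d), write $\varphi=\int e^{ix\zeta}\hat\varphi(\zeta)\,d\zeta$. Then
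$$
[m(\e D),\varphi]w=\int\hat\varphi(\zeta)\,e^{ix\zeta}\big(m(\e D+\e\zeta)-m(\e D)\big)w\,d\zeta.
$$
The integral converges in $H^1$, since $\int(1+\zeta^2)|\hat\varphi|\,d\zeta\le C|\varphi|_{H^3}$. By (a) and (b), the integrand has norm at most $\e|\zeta||\hat\varphi(\zeta)|\,|m'|_{L^\infty}\|w\|$, which proves the first bound. In the second bound, the left-hand side is at most $2|(m(\xi+\e D)-m(\xi))\varphi|_{H^1}$ by (a), and Plancherel's theorem concludes. \qed

\end{document}
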